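\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

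\begin{document}

\title{Brownian motion plus an additive functional:\\
singularity of the law and recovery of the path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a linear Brownian motion and let $A=\int L^a\mu(\mathrm{d}a)$ be one of its
continuous additive functionals of finite variation. For every signed Radon measure $\mu$,
we find the Lebesgue decomposition of the law of $B+A$ with respect to the Wiener measure.
This law is absolutely continuous until $B$ reaches a point near which $\mu$ has no square
integrable density, and singular afterwards. By contrast, when $\mu$ has a H\"older
distribution function, adding $A$ to an independent Brownian motion gives an absolutely
continuous law. We then prove that $B+A$ generates the filtration of $B$ whenever $\mu$ is
the sum of an arbitrary atomic measure, a measure whose support has packing dimension less
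than one, and a locally square integrable function. This solves the problem of \'Emery and
Perkins on the filtration of $B+cL$ and extends its solution to drifts carried by Cantor sets.
\end{abstract}

Drifts made of local times describe the action of an interface on a diffusing particle.
They are usually studied through the equation that they define, as for the skew Brownian
motion \cite{HS} and its generalizations \cite{LG84}. The drift is then a functional of
the observed path. We consider the opposite situation, in which it is a functional of the
noise: one observes
\[
 X_t=B_t+\int_\RR L^a_t\,\mu(\mathrm{d}a),
\]
where $L^a$ is the local time of the unobserved Brownian motion $B$. Two questions arise.
Can $X$ be told apart from a Brownian motion? Can $B$ be recovered from $X$?

A drift of finite energy always leads to an absolutely continuous law \cite{KZ}. The converse
holds for one-dimensional diffusions, for which the time at which two laws become singular
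is known explicitly \cite{Orey,ChU,CrU}. These results use the fact that the drift can be
read from the path. When it is hidden, the converse is false. For instance, adding an
independent fractional Brownian motion of index $H\in(3/4,1)$ preserves the class of the Wiener
measure \cite{Cheridito}, and a drift may disappear altogether in the filtration of the
observed process \cite{RSW}.

The second question originates in Pitman's theorem \cite{Pitman}: for $B_0=0$, the process
$|B|+L^0$ is a three-dimensional Bessel process, from which $|B|$ cannot be recovered.
\'Emery and Perkins \cite{EP} studied whether such a loss of information occurs for
$B+cL^0$, and showed that it does not when $|c|$ is large enough. We know of no published answer
for small $|c|$, nor for singular measures without atoms. The difficulty is that $B$ solves an
equation with local times driven by $X$, whereas the uniqueness theory of \cite{LG84}
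requires a Brownian driver.

In this article, we first answer the first question for every $\mu$. The law of $X$ becomes
singular exactly when $B$ hits the set of points near which $\mu$ has no square integrable
density. Atoms are detected through a bias of order $n^{-1/2}$ in the realized variance at
frequency $n$. This statistic does not see the rest of $\mu$. For that part, we enclose $B$
between two barriers computed from $X$, which coincide if $X$ is a typical Brownian path.

Second, we prove that $X$ and $B$ have the same filtration for a large class of measures.
It contains all atomic measures, and all measures carried by a compact set of upper box
dimension less than one. The main step is to prove singularity on a time interval at the
beginning of which the position of $B$ is unknown. We do not settle the second question for
every $\mu$, see Remark~\ref{rem:open}.

\bigskip

\textbf{Outline.} Section~\ref{sec:main} contains the statements. The realized variance is
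studied in Section~\ref{sec:rv}. In Section~\ref{sec:inverse}, we compare $B$ with the solutions
of the equation that should invert the map $B\mapsto X$. The main results are deduced in
Section~\ref{sec:proofs}.

\section{Main results}
\label{sec:main}

Under $\PP_x$, let $B$ be a real Brownian motion started at $x$, with completed natural
filtration $(\cF_t)$ and jointly continuous occupation density $L^a_t$. We write $\PP$
when the initial law is arbitrary. For a signed Radon measure $\mu$ on $\RR$, we set
\begin{equation}
 \label{eq:model}
 A^\mu_t:=\int_\RR L^a_t\,\mu(\mathrm{d}a)
 \quad\text{and}\quad X:=B+A^\mu.
\end{equation}
These are the continuous additive functionals of $B$ with finite variation
\cite[Chapter~X]{RY}. The total variation process of $A^\mu$ is $A^{|\mu|}$.

\begin{notation}
We denote by $\cW_T$ the space of continuous paths on $[0,T]$ starting from $0$, and by
$\WW$ the Wiener measure on it. For a path $Z$ and $u<v$, let
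$Z^{u,v}:=(Z_{u+r}-Z_u)_{0\leq r\leq v-u}$. When $T$ is fixed, $\xi:=X^{0,T}$.
\end{notation}

We use three standard facts. First, for any initial law and any Borel $g\geq0$,
\begin{equation}
 \label{eq:occ}
 \EE\int_0^T g(B_t)\vd t\leq\sqrt T\int_\RR g(a)\vd a
 \quad\text{and}\quad
 \EE A^{|\mu|}_T\leq\sqrt T\,|\mu|(\RR).
\end{equation}
Second, replacing $\mu$ by its restriction to an open interval does not change the increments
of $X$ while $B$ stays in this interval. We call this \emph{localization}. Third, if $\sigma$
is a stopping time, then almost surely on $\{\sigma<v\}$,
\begin{equation}
 \label{eq:positive}
 a\mapsto L^a_v-L^a_\sigma\text{ is positive in a neighborhood of }B_\sigma.
\end{equation}

\subsection{Lebesgue decomposition of the law}

\begin{definition}
Let $K(\mu)$ be the closed set of points in no neighborhood of which $\mu$ has a square
integrable density, and let $\tau:=\inf\{t\geq0: B_t\in K(\mu)\}$.
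\end{definition}

\begin{theorem}[Absolute continuity and singularity]
\label{thm:law}
For every signed Radon measure $\mu$, every $x\in\RR$ and every $T>0$,
\[
 \PP_x(\xi\in\cdot\,,\ \tau>T)\ll\WW
 \quad\text{and}\quad
 \PP_x(\xi\in\cdot\,,\ \tau\leq T)\perp\WW.
\]
In particular, the law of $\xi$ is absolutely continuous if and only if $\mu$ has a density in
$L^2_{\mathrm{loc}}$, and it is singular if and only if $x\in K(\mu)$.
\end{theorem}

The singularity cannot be explained by the roughness of $A^\mu$ alone. The next
result applies for instance to the Cantor measure, whose functional increases on a set of
times of zero Lebesgue measure.

\begin{proposition}[Independent noise]
\label{prop:indep}
Let $\mu$ be finite, with $|\mu|([a,a+r])\leq Cr^\alpha$ for some $\alpha\in(0,1]$ and all
$a\in\RR$, $r>0$. If $W$ is a standard Brownian motion independent of $B$, then the law of
$W+A^\mu$ on $[0,T]$ is absolutely continuous with respect to $\WW$.
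\end{proposition}

\subsection{Recovery of the Brownian motion}

Let $(\cG_t)$ be the completed natural filtration of $X$. We call a closed set \emph{thin} if
it is a countable union of compact sets of upper box dimension less than one. Every closed
set of packing dimension less than one is thin.

\begin{theorem}[No loss of information]
\label{thm:filtration}
Assume that
\[
 \mu=\mu_{\mathrm{d}}+\nu+b(a)\vd a,
\]
where $\mu_{\mathrm{d}}$ is any purely atomic Radon measure, $\nu$ is a Radon measure without atoms
and with thin support, and $b\in L^2_{\mathrm{loc}}$. Then, under every $\PP_x$, we have
$\cG_t=\cF_t$ for all $t\geq0$.
\end{theorem}

No condition is imposed on the signs of these measures or on the sizes of the atoms, and
the atoms may be dense. The choice $\mu=c\delta_0$ gives the following answer to the problem
of \cite{EP}.

\begin{corollary}
For every $c\in\RR$, the processes $B+cL^0$ and $B$ generate the same filtration.
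\end{corollary}

\begin{remark}
\label{rem:open}
For an arbitrary $\mu$, the atomic part of the drift is still $(\cG_t)$-adapted
(Corollary~\ref{cor:atoms}). We do not know whether $\cG_t=\cF_t$ for every $\mu$. A singular
measure without atoms and with full support is covered by Theorem~\ref{thm:law}, but not by
Theorem~\ref{thm:filtration}.
\end{remark}

\section{Asymptotic behavior of the realized variance}
\label{sec:rv}

At frequency $n$, about $\sqrt n$ increments feel a given atom. They shift the realized
variance by an amount of order $n^{-1/2}$, which is also the order of its fluctuations. We
remove the fluctuations by averaging over scales, in the spirit of the detection of a biased
coin at the zeros of a hidden random walk \cite{HK,LPP}.

For a path $w$, let
\[
 Q_{k,t}(w):=2^{k/2}\sum_{i=0}^{\lfloor 2^kt\rfloor-1}
 \Bigl(\bigl(w_{(i+1)2^{-k}}-w_{i2^{-k}}\bigr)^2-2^{-k}\Bigr),
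 \qquad
 R_{m,t}(w):=\frac1m\sum_{k=1}^m Q_{k,t}(w).
\]
We write $c_a:=\mu(\{a\})$ and $\Lambda^{(j)}_t:=\sum_a c_a^jL^a_t$ for $j\geq1$.

\begin{proposition}
\label{prop:rv}
For every signed Radon measure $\mu$ and every $t>0$, under $\PP_x$,
\[
 R_{m,t}(X)\xrightarrow[m\to\infty]{\text{prob.}}\kappa\,\Lambda^{(2)}_t
 \quad\text{with}\quad\kappa:=\frac{8}{3\sqrt{2\pi}}.
\]
\end{proposition}

\begin{proof}
By localization, we assume that $\mu$ is finite. For $k\leq l$, a Gaussian computation gives
$0\leq\EE[Q_{k,t}(B)Q_{l,t}(B)]\leq2t\,2^{-(l-k)/2}$. Hence $R_{m,t}(B)\to0$ in $L^2$.
Set $h=2^{-k}$, let $\delta_i$ denote the increment over $[ih,(i+1)h]$, and let
$\zeta_i:=2\,\delta_iB\,\delta_iA^\mu+(\delta_iA^\mu)^2$. It remains to prove that
\begin{equation}
 \label{eq:zeta}
 Q_{k,t}(X)-Q_{k,t}(B)=h^{-1/2}\sum_{i<\lfloor t/h\rfloor}\zeta_i
 \longrightarrow\kappa\,\Lambda^{(2)}_t\quad\text{in }L^1.
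\end{equation}

For a bounded integrable function $g$, set
\[
 \Sigma_h(g,a):=\sqrt h\sum_{i<\lfloor t/h\rfloor}g\Bigl(\frac{B_{ih}-a}{\sqrt h}\Bigr).
\]
By \cite[Theorem~1.1]{Jacod}, $\Sigma_h(g,a)\to L^a_t\int g$ in probability. The $i$-th term
of the sum has absolute mean at most $C_g(i+1)^{-1/2}$, whatever $a$ and the starting point.
With the Markov property, this shows that $\Sigma_h(g,a)$ is bounded in $L^2$, uniformly in $h$
and $a$. The convergence therefore holds in $L^1$.

Let $p_s$ be the heat kernel and define
\begin{gather*}
 q(z):=\int_0^1p_s(z)\vd s,\qquad g_1(z):=-z\,q(z),\\
 g_2(z,z'):=2\iint_{0<s<s'<1}p_s(z)p_{s'-s}(z')\vd s\vd s'\leq2q(z)q(z').
\end{gather*}
As $\mathrm{d}L^a$ is carried by $\{B=a\}$, we have $\EE_y[(B_h-y)L^a_h]=(a-y)\EE_yL^a_h$.
Together with the Markov property and scaling, this yields
\begin{multline*}
 h^{-1/2}\sum_i\EE[\zeta_i\mid\cF_{ih}]
 =2\int\Sigma_h(g_1,a)\,\mu(\mathrm{d}a)\\
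 +\iint\Sigma_h\Bigl(g_2\Bigl(\cdot,\frac{a'-a}{\sqrt h}\Bigr),a\Bigr)
 \mu(\mathrm{d}a)\,\mu(\mathrm{d}a').
\end{multline*}
Both integrands are uniformly bounded in $L^1$. The first one tends to $0$ in $L^1$ because
$g_1$ is odd. The second one tends to $0$ if $a\neq a'$, because $q$ vanishes at infinity.
If $a=a'$, it tends to $L^a_t\int g_2(z,0)\vd z=\kappa L^a_t$. By dominated convergence, the
whole expression tends to $\kappa\Lambda^{(2)}_t$ in $L^1$.

Finally, $g_3(z):=\EE_z[(B_1-z)^2(L^0_1)^2+(L^0_1)^4]$ is bounded and has Gaussian tails.
By Jensen's inequality with respect to $|\mu|$ and scaling,
\[
 h^{-1}\sum_i\EE[\zeta_i^2]\leq C\sqrt h\int\EE[\Sigma_h(g_3,a)]\,|\mu|(\mathrm{d}a)\leq C\sqrt h.
\]
Thus $h^{-1/2}\sum_i(\zeta_i-\EE[\zeta_i\mid\cF_{ih}])\to0$ in $L^2$, which proves \eqref{eq:zeta}.
\end{proof}

\begin{corollary}
\label{cor:atoms}
For every signed Radon measure $\mu$, the process $\Lambda^{(1)}=A^{\mu_{\mathrm{d}}}$
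is $(\cG_t)$-adapted, where $\mu_{\mathrm{d}}$ is the atomic part of $\mu$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:rv}, $\Lambda^{(2)}$ is adapted. Assume that $\Lambda^{(j)}$ is adapted
for some $j\geq2$. The adapted processes $X\pm\Lambda^{(j)}$ are of the form \eqref{eq:model},
with atoms $c_a\pm c_a^j$. By Proposition~\ref{prop:rv} again, $\sum_a(c_a\pm c_a^j)^2L^a$ are
adapted, and so is their difference $4\Lambda^{(j+1)}$.

The polynomial $P_{r,j}(c):=c\,(1-(1-c^2/r^2)^j)$ has no constant or linear term, so
$\sum_aP_{r,j}(c_a)L^a_t$ is $\cG_t$-measurable. For $|c|\leq r$, we have
$|P_{r,j}(c)|\leq|c|$ and $P_{r,j}(c)\to c$ as $j\to\infty$. Since $\sum_a|c_a|L^a_t<\infty$
and the atoms are locally bounded, the sum tends to $\Lambda^{(1)}_t$ as $j\to\infty$, as soon as
$r$ is large enough.
\end{proof}

\section{The inverse equation}
\label{sec:inverse}

Throughout this section, $T$ is fixed and $\mu$ is finite, compactly supported and
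\emph{without atoms}. Let
\[
 M:=|\mu|(\RR),\qquad V(a):=\mu((-\infty,a]),\qquad \overline V(a):=|\mu|((-\infty,a]).
\]
The letter $C$ stands for constants that depend only on $\mu$ and $T$. By \eqref{eq:model},
$B$ solves
\begin{equation}
 \label{eq:inverse}
 Y_t=y+w_t-\int_\RR L^a_t(Y)\,\mu(\mathrm{d}a)
\end{equation}
with $y=B_0$ and $w=\xi$.

For $|\eps|\leq1$, let $V_\eps:=V-\eps\overline V$ and $V_{\eps,n}:=V_\eps*\rho_n$, where
$\rho_n$ is a smooth probability density supported in $[-1/n,1/n]$. For \emph{every}
$w\in\cW_T$, the ordinary integral equation
\[
 Y_t=y+w_t-\int_0^tV_{\eps,n}'(Y_s)\vd s
\]
has a unique solution $Y^{\eps,n,y}(w)$. It is a non-anticipating function of $w$, and it is
strictly increasing in $y$.

We need the following special case of \cite[Theorems~2.3 and~3.1]{LG84}.

\begin{proposition}[Le Gall]
\label{prop:legall}
Under $\WW$, equation \eqref{eq:inverse} has a unique strong solution $Y^y$. If $\eps_j\to0$ and
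$n_j\to\infty$, then $Y^{\eps_j,n_j,y}\to Y^y$ uniformly on $[0,T]$, in $\WW$-probability.
\end{proposition}

As $\mu$ has no atoms, the drift of $Y^y$ charges no level set. Hence the local time of $Y^y$ is
jointly continuous \cite[Theorem~VI.1.7]{RY}, and it is the occupation density of $Y^y$.

Let $f:=e^{2V}$, $f_\eps:=e^{2V_\eps}$ and $f_{\eps,n}:=e^{2V_{\eps,n}}$, and let $F$, $F_\eps$ and
$F_{\eps,n}$ be their primitives vanishing at $0$. The three functions $f$, $f_\eps$ and
$f_{\eps,n}$ take values in $[e^{-4M},e^{4M}]$. By the It\^o--Tanaka formula,
$\mathrm{d}F(Y^y)=f(Y^y)\vd w$ under $\WW$. Under $\PP$, with $Y=Y^{\eps,n,y}(\xi)$,
\begin{equation}
 \label{eq:scale}
 \mathrm{d}F_{\eps,n}(Y)=f_{\eps,n}(Y)\vd X
 \quad\text{and}\quad
 \mathrm{d}F_\eps(B)=f_\eps(B)\bigl(\mathrm{d}X-\eps\vd A^{|\mu|}\bigr).
\end{equation}

\subsection{Two barriers}

The next lemma adapts the uniqueness argument of Yamada and Watanabe, in the form given by
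Le Gall \cite{LG83}. The perturbation $\eps|\mu|$ is there to absorb the singular drift of $X$.

\begin{lemma}
\label{lem:compare}
Fix $\eps\in(0,1]$ and $y\in\RR$. As $n\to\infty$, in $\PP$-probability,
\[
 \ind{B_0\leq y}\sup_{t\leq T}\bigl(B_t-Y^{\eps,n,y}_t(\xi)\bigr)^+\to0
 \quad\text{and}\quad
 \ind{B_0\geq y}\sup_{t\leq T}\bigl(Y^{-\eps,n,y}_t(\xi)-B_t\bigr)^+\to0.
\]
\end{lemma}

\begin{proof}
We prove the first claim, the second being symmetric. Set $Y:=Y^{\eps,n,y}(\xi)$,
$\Delta:=F_\eps(B)-F_{\eps,n}(Y)$ and $H:=f_\eps(B)-f_{\eps,n}(Y)$. By \eqref{eq:scale},
\begin{equation}
 \label{eq:Delta}
 \mathrm{d}\Delta=H\vd B+\bigl(H\vd A^\mu-\eps f_\eps(B)\vd A^{|\mu|}\bigr).
\end{equation}
The function $V_\eps$ is uniformly continuous, and $V_{\eps,n}=V_\eps$ outside a fixed compact set.
Therefore
\[
 e_n:=\|F_\eps-F_{\eps,n}\|_\infty+\|f_\eps-f_{\eps,n}\|_\infty\longrightarrow0.
\]
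For $\eta>0$, let $\omega_\eta(a):=|\mu|([a-2e^{4M}\eta,a+2e^{4M}\eta])$. We have
$\int\omega_\eta\leq C\eta$. Moreover $\|\omega_\eta\|_\infty\to0$ as $\eta\to0$, because $\mu$ has
no atoms. If $e_n\leq\eta$ and $|\Delta_t|\leq\eta$, then $|B_t-Y_t|\leq2e^{4M}\eta$, so that
\begin{equation}
 \label{eq:H}
 |H_t|\leq C\omega_\eta(B_t)+e_n.
\end{equation}

Let $\delta>0$ be so small that $C\|\omega_\delta\|_\infty\leq\eps e^{-4M}/2$. Let $\eta\in(0,\delta)$,
and let $n$ be so large that $e_n\leq\min(\eta,\eps e^{-4M}/2)$. By \eqref{eq:H} with $\delta$ in
place of $\eta$, we have $|H|\leq\eps f_\eps(B)$ whenever $|\Delta|\leq\delta$. At these times, the
finite variation term in \eqref{eq:Delta} is non-increasing.

Take a $C^2$ function $\psi$ that vanishes on $(-\infty,0]$, with $\psi'=1$ on $[\eta,\infty)$ and
$0\leq\psi''\leq(2/\eta)\ind{[0,\eta]}$. Then $z-\eta\leq\psi(z)\leq z^+$. On $\{B_0\leq y\}$, we
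have $\Delta_0\leq e_n<\delta$. We apply It\^o's formula to $\psi(\Delta)$ on this event, up to time $T$
or until $\Delta$ reaches $\delta$. The finite variation term contributes a non-positive amount.
Using \eqref{eq:H} and \eqref{eq:occ}, we obtain
\begin{align*}
 (\delta-\eta)\,\PP\Bigl(B_0\leq y,\ \sup_{t\leq T}\Delta_t\geq\delta\Bigr)
 &\leq e_n+\frac1\eta\,\EE\int_0^TH_t^2\ind{|\Delta_t|\leq\eta}\vd t\\
 &\leq e_n+\frac{Ce_n^2}{\eta}+C\|\omega_\eta\|_\infty.
\end{align*}
We let $n\to\infty$ and then $\eta\to0$. Since $\delta$ is arbitrarily small and
$(B-Y)^+\leq C(\Delta^++e_n)$, the claim follows.
\end{proof}

\begin{proposition}
\label{prop:sandwich}
Fix the initial law of $B$ and a countable set $\DD\subset\RR$. There exist a Borel set
$\Omega_0\subset\cW_T$ with $\WW(\Omega_0)=1$ and sequences $\eps_j\downarrow0$, $n_j\to\infty$
with the following properties.
\begin{enumerate}
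\item[(i)] For $w\in\Omega_0$ and $y\in\DD$, the paths $Y^{\eps_j,n_j,y}(w)$ and
$Y^{-\eps_j,n_j,y}(w)$ converge uniformly to a common limit $Y^y(w)$. It is non-decreasing in $y$
and is a version of the solution to \eqref{eq:inverse} under $\WW$.
\item[(ii)] $\PP$-almost surely on $\{\xi\in\Omega_0\}$, for all $y\in\DD$,
\[
 B_0\leq y\implies B\leq Y^y(\xi)
 \quad\text{and}\quad
 B_0\geq y\implies B\geq Y^y(\xi).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eps_j=1/j$. Choose $n_j\geq j$ such that, for the first $j$ points of $\DD$, each of the two
variables in Lemma~\ref{lem:compare} exceeds $1/j$ with probability at most $2^{-j}$. By the
Borel--Cantelli lemma, these variables tend to $0$ almost surely. By Proposition~\ref{prop:legall}
and a diagonal extraction, the convergence in (i) holds $\WW$-almost surely along a subsequence.
Let $\Omega_0$ be the set where it holds. Then (ii) follows by passing to the limit.
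\end{proof}

We do not assume here that $\PP(\xi\in\Omega_0)>0$. The proposition identifies $B$ only on the
event where the observed path is typical for the Wiener measure.

\subsection{Unknown starting point}

We now show that, on this event, one of the two endpoints of $B$ lies in a countable set computed
from the increments of $X$. The first moment count in Step~1 is the usual way to prove that
a coalescing flow has few surviving trajectories.

\begin{proposition}
\label{prop:countable}
Assume in addition that $\mu=\nu+b(a)\vd a$, where $b\in L^2$ and $\nu$ is carried by a compact set
$S$ of upper box dimension less than one. Fix the initial law of $B$. There exist a $\WW$-null Borel
set $N$ and Borel functions $a_j,z_j:\cW_T\to\RR$, $j\geq1$, such that, almost surely on
$\{A^\nu_T\neq0,\ \xi\notin N\}$,
\[
 B_0\in\{a_j(\xi):j\geq1\}\quad\text{or}\quad B_T\in\{z_j(\xi):j\geq1\}.
\]
\end{proposition}

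\begin{proof}
By the assumption on $S$, there is $\gamma\in(0,1)$ such that $\dist(\cdot,S)^{-\gamma}$ is locally
integrable. We apply Proposition~\ref{prop:sandwich} with $\DD$ the set of dyadic numbers. For $y<y'$
in $\DD$ and $w\in\Omega_0$, we set $D:=Y^{y'}-Y^y\geq0$ and
\[
 \cE(y,y'):=\sup_{t\leq T}D_t+\int_0^T\ind{D_t>0}\,D_t^{\gamma-2}
 \bigl(V(Y^{y'}_t)-V(Y^y_t)\bigr)^2\vd t.
\]
For $a\in\RR$, let $y_k(a)\leq a<y'_k(a)$ be consecutive points of $2^{-k}\mathbb{Z}$, and let
$\cE_k(a,w):=\cE(y_k(a),y_k'(a))$.

\medskip
\noindent\emph{Step 1: a countable set under $\WW$.}
The process $\Delta:=F(Y^{y'})-F(Y^y)$ is a non-negative $\WW$-martingale, so it stays at $0$ once it
reaches $0$. Moreover,
\[
 C^{-1}D\leq\Delta\leq CD
 \quad\text{and}\quad
 \mathrm{d}\langle\Delta\rangle\geq C^{-1}\bigl(V(Y^{y'})-V(Y^y)\bigr)^2\vd t.
\]
By the Dambis--Dubins--Schwarz theorem, the integral in $\cE(y,y')$ is at most a constant times
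$\int_0^{\sigma_0}\beta_s^{\gamma-2}\vd s$. Here $\beta$ is a Brownian motion started at $\Delta_0$
and $\sigma_0$ is its hitting time of $0$. In the clock $r=\int\beta^{-2}\vd s$, the process $\beta$
becomes $\Delta_0e^{W_r-r/2}$ for a standard Brownian motion $W$. Dufresne's identity \cite{Dufresne} gives
\[
 \int_0^{\sigma_0}\beta_s^{\gamma-2}\vd s=\Delta_0^\gamma\int_0^\infty e^{\gamma(W_r-r/2)}\vd r
 \stackrel{\mathrm{law}}{=}\frac{2\Delta_0^\gamma}{\gamma^2\Gamma},
\]
where $\Gamma$ has the Gamma law of shape $1/\gamma$. Now $\Gamma\leq s$ has probability
$O(s^{1/\gamma})$, and $\WW(\sup\Delta\geq\eta)\leq\Delta_0/\eta$. Hence, for each $\eta>0$, there is a
constant $C_\eta$, independent of $y$ and $y'$, such that
\begin{equation}
 \label{eq:tail}
 \WW\bigl(\cE(y,y')>\eta\bigr)\leq C_\eta\,(y'-y).
\end{equation}

Let $\mathcal K$ be an infinite set of positive integers, to be chosen in Step~2. For an integer $R\geq1$,
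let $n_k(R,\eta)$ count the dyadic intervals $[y,y')\subset[-R,R)$ of length $2^{-k}$ with
$\cE(y,y')>\eta$. By \eqref{eq:tail} and Fatou's lemma, $\liminf_{k\in\mathcal K}n_k(R,\eta)<\infty$
$\WW$-almost surely. Distinct points eventually lie in distinct dyadic intervals, so this lower limit bounds
the number of $a\in[-R,R)$ with $\liminf_{k\in\mathcal K}\cE_k(a,w)>\eta$. Consequently,
\[
 \mathcal C(w):=\Bigl\{a\in\RR:\ \liminf_{k\in\mathcal K}\cE_k(a,w)>0\Bigr\}
\]
is countable for $\WW$-almost every $w$. By the Lusin--Novikov theorem
\cite[Theorem~18.10]{Kechris}, outside a null set it is contained in $\{a_j(w):j\geq1\}$ for some
Borel functions $a_j$.

\medskip
\noindent\emph{Step 2: difference quotients under $\PP$.}
On $\{\xi\in\Omega_0\}$, let $U^k:=Y^{y_k(B_0)}(\xi)$, $\overline U^k:=Y^{y_k'(B_0)}(\xi)$ and
$D^k:=\overline U^k-U^k$. Then $U^k\leq B\leq\overline U^k$ almost surely, and $D^k$ is non-increasing
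in $k$. Consider the event
\[
 G:=\Bigl\{\xi\in\Omega_0,\ \ D^k>0\text{ on }[0,T]\text{ for all }k,\ \ \sup_{t\leq T}D^k_t\to0\Bigr\}.
\]
On $G$, define for a bounded continuous function $\varphi$
\[
 \Phi_k(\varphi):=\int_0^T\frac{\varphi(\overline U^k_t)-\varphi(U^k_t)}{D^k_t}\vd t.
\]
We claim that, uniformly in $k$,
\begin{equation}
 \label{eq:Phi}
 \EE\bigl[|\Phi_k(\varphi)|\ind G\bigr]\leq C\|\varphi\|_\infty.
\end{equation}

Let $Y^{(0)}<Y^{(1)}$ be the processes $Y^{\eps_j,n_j,y}(\xi)$ for $y=y_k(B_0)$ and $y=y_k'(B_0)$.
They are semimartingales defined on the whole probability space. By \eqref{eq:scale}, \eqref{eq:occ}
and Tanaka's formula, the local times of $F_{\eps_j,n_j}(Y^{(i)})$ at time $T$ have mean at most $C$.
The occupation formula then gives $\EE\int_0^Tg(Y^{(i)}_t)\vd t\leq C\int g$ for $g\geq0$. We use this with
$g=|V'_{\eps_j,n_j}|$, whose integral is at most $2M$. It follows that, for $\lambda\in[0,1]$, the process
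$Y^{(\lambda)}:=(1-\lambda)Y^{(0)}+\lambda Y^{(1)}$ is the sum of $B$ and of a process whose total variation
has mean at most $C$. For smooth bounded $\varphi$, It\^o's formula reads
\[
 \frac12\int_0^T\varphi'(Y^{(\lambda)}_t)\vd t
 =\int_{Y^{(\lambda)}_0}^{Y^{(\lambda)}_T}\varphi(a)\vd a-\int_0^T\varphi(Y^{(\lambda)}_t)\vd Y^{(\lambda)}_t,
\]
and the right-hand side is bounded by $C\|\varphi\|_\infty$ in $L^1$. Integrating over $\lambda$, we get
\[
 \EE\biggl|\int_0^T\frac{\varphi(Y^{(1)}_t)-\varphi(Y^{(0)}_t)}{Y^{(1)}_t-Y^{(0)}_t}\vd t\biggr|
 \leq C\|\varphi\|_\infty.
\]
On $G$, this integral tends to $\Phi_k(\varphi)$ as $j\to\infty$. Fatou's lemma gives \eqref{eq:Phi} for
smooth $\varphi$, and then for continuous $\varphi$ by mollification.

From now on, $\varphi(a):=\nu((-\infty,a])$ and $\varphi_n:=\varphi*\rho_n$. On $G$, as $k\to\infty$,
$\Phi_k(\varphi_n)$ tends to $\int_0^T\varphi_n'(B_t)\vd t$. As $n\to\infty$, the latter tends to $A^\nu_T$
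by the continuity of $a\mapsto L^a_T$. Since $\|\varphi-\varphi_n\|_\infty\to0$, \eqref{eq:Phi} shows that
$\Phi_k(\varphi)\to A^\nu_T$ in probability on $G$. We choose $\mathcal K$ so that this convergence is almost
sure along $\mathcal K$.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $b^*\in L^2$ be the uncentered Hardy--Littlewood maximal function of $b$. On $G$, the interval
$[U^k,\overline U^k]$ contains $B$, so
\[
 |\varphi(\overline U^k)-\varphi(U^k)|\leq|V(\overline U^k)-V(U^k)|+D^k\,b^*(B).
\]
Besides, the left-hand side vanishes unless $\dist(B,S)\leq D^k$. By the Cauchy--Schwarz inequality,
\[
 \Phi_k(\varphi)^2\leq
 2\Bigl(\cE_k(B_0,\xi)+\sup_{t\leq T}(D^k_t)^\gamma\int_0^Tb^*(B_t)^2\vd t\Bigr)
 \int_0^T\dist(B_t,S)^{-\gamma}\vd t.
\]
Both integrals are almost surely finite by the occupation formula. Therefore $B_0\in\mathcal C(\xi)$ almost
surely on $G\cap\{A^\nu_T\neq0\}$.

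There remain two ways for $G$ to fail when $\xi\in\Omega_0$. If $\sup_tD^k_t$ does not tend to $0$, then
$B_0\in\mathcal C(\xi)$ by monotonicity in $k$. If some $D^k$ vanishes at some time, then $D^k_T=0$ by
Step~1, unless $\xi$ belongs to a $\WW$-null set. In this case $B_T=Y^y_T(\xi)$ for some $y\in\DD$. We let
the $z_j$ enumerate the functions $Y^y_T$, and we let $N$ be the union of $\Omega_0^c$ and of the null sets
met above.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:law}}

Either $\tau=0$, or $\tau$ is the exit time from an interval. Hence $\PP_x(\tau=T)=0$. If
$K(\mu)\neq\emptyset$, then $\PP_x(\tau<T)>0$, and if $x\notin K(\mu)$, then $\PP_x(\tau>T)>0$. Thus the last
sentence of the theorem follows from the first one.

\paragraph*{The absolutely continuous part.}
On $\{\tau>T\}$, the path stays in the interior of a compact interval with rational endpoints that does not
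meet $K(\mu)$. By localization, we may assume that $\mu=b(a)\vd a$ with $b\in L^2$. Then
$\int_0^Tb(B_t)^2\vd t<\infty$ almost surely. If we stop the drift when this energy reaches $n$, Girsanov's
theorem shows that the resulting law is equivalent to $\WW$. We conclude by letting $n\to\infty$.

\paragraph*{The singular part, without atoms.}
Assume that $\mu$ is as in Section~\ref{sec:inverse}. We construct a $\WW$-null set $N$ such that, almost
surely on $\{\xi\notin N\}$,
\begin{equation}
 \label{eq:goal}
 \inf_{a\in J}L^a_T=0\quad\text{for every rational open interval $J$ that meets $K(\mu)$.}
\end{equation}
By Proposition~\ref{prop:sandwich} with $\DD=\{x\}$, we have $B=Y^x(\xi)$ almost surely on
$\{\xi\in\Omega_0\}$. It remains to separate the laws of $B$ and $Y^x$. This is known \cite{Orey,CrU}, and we
give a short direct argument.

Fix $J$. Since $\mu$ has no square integrable density on $J$, Riesz's theorem provides bounded Borel functions
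$\psi_j\geq0$, vanishing outside $J$, with $\|\psi_j\|_{L^2}\leq2^{-j}$ and $\int\psi_j\vd|\mu|=1$. Choose
$g_j\in C_c^\infty(\RR)$ within distance $2^{-j}$ of $\psi_j\,\mathrm{d}\mu/\mathrm{d}|\mu|$ in
$L^2(\mathrm{d}a+|\mu|)$. Then $\|g_j\|_{L^2}\leq2^{1-j}$ and, for every bounded continuous $\ell\geq0$,
\begin{equation}
 \label{eq:test}
 \liminf_{j\to\infty}\int g_j\,\ell\vd\mu\geq\inf_J\ell.
\end{equation}
For a continuous path $Z$, set
\[
 I_j(Z):=\int_{Z_0}^{Z_T}g_j(a)\vd a-\frac12\int_0^Tg_j'(Z_t)\vd t.
\]
Under $\PP_x$, we have $I_j(B)=\int_0^Tg_j(B)\vd B$, which tends to $0$ almost surely by \eqref{eq:occ}.
Under $\WW$,
\[
 I_j(Y^x)=\int_0^Tg_j(Y^x)\vd w-\int g_j(a)L^a_T(Y^x)\,\mu(\mathrm{d}a).
\]
The stochastic integral has bracket at most $4^{1-j}\sup_aL^a_T(Y^x)$, so it tends to $0$ in probability.
By \eqref{eq:test}, outside a $\WW$-null set $N\supset\Omega_0^c$, the path $Y^x$ has a continuous occupation
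density and satisfies, for all $J$,
\[
 \liminf_{j\to\infty}I_j(Y^x)\leq-\inf_{a\in J}L^a_T(Y^x).
\]
Almost surely on $\{\xi\notin N\}$, the same inequality holds for $B$, and its left-hand side is $0$. This
proves \eqref{eq:goal}.

\paragraph*{The singular part, in general.}
Apply Proposition~\ref{prop:rv} to $\mu$ and to the zero measure, and extract a subsequence along which both
convergences are almost sure. The set $N_0$ of paths for which $R_{m,T}$ does not tend to $0$ along this
subsequence is $\WW$-null. Almost surely on $\{\Lambda^{(2)}_T>0\}$, it contains $\xi$.

On $\{\Lambda^{(2)}_T=0\}$, we have $L^a_T=0$ at every atom $a$. Hence $X=B+A^{\mu_R}$ on $[0,T]$ for every
large integer $R$, where $\mu_R$ is the restriction of $\mu-\mu_{\mathrm{d}}$ to $[-R,R]$. If moreover $\tau<T$,
then \eqref{eq:positive} gives a rational open interval $J\ni B_\tau$ with $\inf_JL_T>0$. This interval contains
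no atom, so it meets $K(\mu_R)$ for large $R$. By \eqref{eq:goal}, $\xi$ belongs to the null set $N_R$ associated
with $\mu_R$. Thus $N_0\cup\bigcup_RN_R$ carries $\PP_x(\xi\in\cdot\,,\ \tau\leq T)$. \qed

\subsection{Proof of Proposition~\ref{prop:indep}}

We use the classical second moment method. Let $b_n:=\mu*\rho_n$ and let $B'$ be an independent copy of $B$. By
the Cameron--Martin formula, the law of $W+\int_0^\cdot b_n(B_t)\vd t$ has a density $Z_n$ with respect to $\WW$, and
\[
 \int Z_n^2\vd\WW=\EE\exp\int_0^Tb_n(B_t)b_n(B'_t)\vd t.
\]
The assumption on $\mu$ gives $\EE_y|b_n(B_t)|\leq Ct^{(\alpha-1)/2}$, uniformly in $y$ and $n$. Therefore
\[
 \EE\int_0^s|b_n(B_t)b_n(B'_t)|\vd t\leq Cs^\alpha
\]
for all starting points of the pair $(B,B')$. By Khasminskii's lemma on intervals of length $s$ with
$Cs^\alpha\leq1/2$, the sequence $(Z_n)$ is bounded in $L^2(\WW)$. As $\int_0^\cdot b_n(B_t)\vd t\to A^\mu$
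uniformly on $[0,T]$, any weak limit point of $(Z_n)$ is a density of the law of $W+A^\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:filtration}}

We have to show that $B$ is $(\cG_t)$-adapted, and we remove the three parts of $\mu$ in turn. By
Corollary~\ref{cor:atoms}, $X-A^{\mu_{\mathrm{d}}}$ is adapted. We may thus assume that $\mu=\nu+b(a)\vd a$.
The set $S:=\supp\nu$ has zero Lebesgue measure, and $K(\mu)=K(-\mu)=S$.

\begin{lemma}
\label{lem:visits}
For $0<u<v$, let $E_{u,v}$ be the event that $B$ visits $S$ during $(u,v)$. There is a $\WW$-null Borel set
$N_{u,v}$ such that $E_{u,v}=\{X^{u,v}\in N_{u,v}\}$ almost surely.
\end{lemma}

\begin{proof}
Almost surely, $B_u\notin S$ and $B_v\notin S$. By the Markov property and the first part of
Theorem~\ref{thm:law}, $\PP_x(X^{u,v}\in N,\ E_{u,v}^c)=0$ for every $\WW$-null set $N$. It is then enough to find
a null set that contains $X^{u,v}$ almost surely on $E_{u,v}$.

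\medskip
\noindent\emph{Step 1: null sets that depend on a position.}
For $T>0$ and $y\in\RR$, the measures
\[
 Q^\pm_y:=\PP_y\bigl((B\pm A^\mu)^{0,T}\in\cdot\,,\ \tau\leq T\bigr)
\]
are singular with respect to $\WW$, by Theorem~\ref{thm:law}. Take a refining sequence of finite partitions that
generates the Borel sets of $\cW_T$, and let $\pi_m(w)$ be the cell of $w$ in the $m$-th partition. Define
\[
 \cN^\pm_T(y):=\bigl\{w:\ Q^\pm_y(\pi_m(w))/\WW(\pi_m(w))\to\infty\bigr\},
\]
where a ratio with zero denominator is infinite. By the martingale convergence theorem, this set is $\WW$-null
and carries $Q^\pm_y$. Moreover, the condition $w\in\cN^\pm_T(y)$ is jointly Borel in $(y,w)$.

Let $u<s<t<v$. By the Markov property,
\begin{equation}
 \label{eq:forward}
 X^{t,v}\in\cN^+_{v-t}(B_t)\quad\text{almost surely on }E_{t,v}.
\end{equation}
Let $\widehat B_r:=B_{s-r}$ for $0\leq r\leq s-u$. Since $u>0$, the law of $\widehat B$ is absolutely continuous
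with respect to $\int\PP_y\vd y$, by the reversibility of Brownian motion. The reversed increments
$\widehat X^{u,s}_r:=X_{s-r}-X_s$ are equal to $\widehat B_r-\widehat B_0-A^\mu_r(\widehat B)$. Hence
\begin{equation}
 \label{eq:backward}
 \widehat X^{u,s}\in\cN^-_{s-u}(B_s)\quad\text{almost surely on }E_{u,s}.
\end{equation}

\medskip
\noindent\emph{Step 2: three time intervals.}
Call a rational open interval $J$ \emph{good} if $S\cap J$ is nonempty and has upper box dimension less than one.
Since $S$ is thin, Baire's theorem shows that every open set that meets $S$ contains a good interval. For a good
interval $J$, define
\[
 E(s,t,J):=E_{u,s}\cap\bigl\{B([s,t])\subset J,\ A^\nu_t\neq A^\nu_s\bigr\}\cap E_{t,v}.
\]
We claim that $E_{u,v}$ is covered, up to a null event, by these events with $s$ and $t$ rational.

Indeed, on $E_{u,v}$, we apply \eqref{eq:positive} at the first visit to $S$ after $u$. We obtain a good interval
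$J$ on which $L_v-L_u$ is positive, and $|\nu|(J)>0$. The measure $\ind J(B_r)\vd A^{|\nu|}_r$ on $(u,v)$ is thus
nonzero, and it has no atoms. Its support therefore contains three times $r_1<r_2<r_3$ at which $B\in S\cap J$.
The continuous process $A^\nu$ is not constant in any neighborhood of $r_2$. We can then choose rational numbers
$s\in(r_1,r_2)$ and $t\in(r_2,r_3)$ with $B([s,t])\subset J$ and $A^\nu_s\neq A^\nu_t$. This proves the claim.

\medskip
\noindent\emph{Step 3: conclusion.}
Fix $s$, $t$ and $J$. We apply Proposition~\ref{prop:countable} to the restriction of $\mu$ to $J$, with horizon
$t-s$ and with the law of $B_s$ as initial law. Combining it with \eqref{eq:forward} and \eqref{eq:backward}, we
see that almost surely on $E(s,t,J)$, for some $j$,
\[
 X^{s,t}\in N,\quad\text{or}\quad
 \widehat X^{u,s}\in\cN^-_{s-u}\bigl(a_j(X^{s,t})\bigr),\quad\text{or}\quad
 X^{t,v}\in\cN^+_{v-t}\bigl(z_j(X^{s,t})\bigr).
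\]
These conditions involve only $X^{u,v}$. If $X^{u,v}$ is replaced by a standard Brownian path, then
$\widehat X^{u,s}$, $X^{s,t}$ and $X^{t,v}$ become independent standard Brownian paths. By Fubini's theorem, each
condition thus defines a $\WW$-null set. We take for $N_{u,v}$ the countable union of these sets over $s$, $t$,
$J$ and $j$.
\end{proof}

\paragraph*{Removal of the thin part.}
Let $\mathcal Z:=\{r>0:B_r\in S\}$. By Lemma~\ref{lem:visits}, $E_{u,v}\in\cG_v$. For $\delta>0$, the set of
$(\omega,r)$ such that $\mathcal Z$ meets $(r-\delta,r)$ is the union of the sets $E_{u,v}\times(v,u+\delta)$ over
rational $0<u<v$. It is therefore $(\cG_t)$-predictable. Letting $\delta\downarrow0$, we find that the indicator $H$
of the points of $\mathcal Z$ that are not isolated from the left is $(\cG_t)$-predictable.

For a bounded $(\cG_t)$-predictable integrand, the integral with respect to the $(\cF_t)$-semimartingale $X$ is
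$(\cG_t)$-adapted. This is clear for elementary integrands, and extends by the monotone class theorem and dominated
convergence. Now $\mathcal Z$ has zero Lebesgue measure and carries $\mathrm{d}A^\nu$, and $H$ differs from
$\ind{\mathcal Z}$ only at countably many times. Consequently,
\[
 \int_0^tH_r\vd X_r=A^\nu_t,
\]
and $X-A^\nu=B+\int_0^\cdot b(B_r)\vd r$ is $(\cG_t)$-adapted.

\paragraph*{Removal of the square integrable part.}
We are reduced to $\mu=b(a)\vd a$. Fix $T>0$, and let $\xi_R$ be the path $\xi$ obtained when $\mu$ is restricted to
$[-R,R]$. By Theorem~\ref{thm:law}, the law of $\xi_R$ is absolutely continuous with respect to $\WW$.
Proposition~\ref{prop:sandwich} with $\DD=\{x\}$ then gives a Borel function $\Psi_R$ on $\cW_T$ such that
$B_T=\Psi_R(\xi_R)$ almost surely. Since $\xi_R=\xi$ for all large $R$, we have
$B_T=\lim_{R\to\infty}\Psi_R(\xi)$ almost surely, the limit being taken along the integers. Hence $B_T$ is
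$\cG_T$-measurable. \qed

\end{document}
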